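\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Large \bf A Short Proof of Pesin's Entropy Formula\\[4pt]
under Dominated Splitting}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Consider a $C^1$ diffeomorphism $f$ of a compact manifold and an
invariant probability $\mu$ that has a density with respect to
volume. Sun and Tian proved that if almost every orbit carries a
dominated splitting $E\oplus F$, then
$$h_\mu(f)\geq\int\sum_{i=1}^{\dim F(x)}\lambda_i(x)\,d\mu,$$
where $\lambda_1\geq\lambda_2\geq\cdots$ are the Lyapunov exponents.
We give a short proof of this theorem in its full generality. It
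rests on one inequality for the difference of two nearby orbits. It
needs no graph transform, no continuity of the splitting, no
distortion estimate and no Shannon--McMillan--Breiman theorem.
\end{abstract}

\section{Introduction}

The metric entropy of a smooth map is closely tied to its Lyapunov
exponents. Ruelle \cite{Ru} bounded it above by the integrated sum of
the positive exponents. Pesin \cite{Pe} showed that the two are equal
when the map is a sufficiently smooth diffeomorphism and the measure
is absolutely continuous. Ma\~n\'e \cite{Ma} reproved Pesin's formula
for $C^{1+\alpha}$ diffeomorphisms by estimating the volume of Bowen
balls, and his method has recently been carried to certain non-smooth
maps \cite{BCJ}.
\smallskip

In 2010 Sun and Tian \cite{ST} obtained a lower bound for the entropy
of $C^1$ diffeomorphisms, assuming a dominated splitting
$E\oplus F$ along almost every orbit. They cut a Bowen ball into
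slices parallel to $F$, and prove by a graph transform that the
iterates of a slice are $C^1$ graphs of small slope. To compare the
Jacobian along these graphs with the Jacobian along $F$, they extend
the splitting continuously to a compact set. This requires first
decomposing the measure according to $\dim F$ and discarding the
orbits on which domination is slow. Finally they quote Ma\~n\'e's
entropy estimate, which depends on the Shannon--McMillan--Breiman
theorem. The inequality was later proved for SRB-like measures by
Catsigeras, Cerminara and Enrich \cite{CCE}, who iterate foliations
by graphs, and for limits of empirical measures by Crovisier, Yang
and Zhang \cite[Theorem F]{CYZ}, who combine a cone field near a
compact invariant set with a counting estimate. For related results
see \cite{WWZ,GTY,BLT}.
\smallskip

The purpose of this note is to prove the theorem of Sun and Tian
without these tools. We never measure an iterated slice. We measure
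only its \emph{linear projection} to the space $F$ at the centre of
the ball. Let $g$ be a suitable power of $f$. If two points near $y$
differ by $u+v\in E\oplus F$ with $|u|\leq|v|$, and their images
differ by $u'+v'$, then
$$|u'|\ \leq\ \tfrac34\,|D_yg\,v|\ \leq\ |v'|.$$
The outer terms show that the hypothesis reproduces itself. The right
half is a Lipschitz bound between two subsets of one Euclidean space,
so it is already an inequality between volumes. Thus the slices may be
arbitrary compact sets, and no tangent plane or Jacobian away from
the central orbit is ever considered. Moreover, the radius of the
ball depends on $g$ alone. We can therefore treat one orbit at a
time, and we need neither to compare the splittings on different
orbits nor to decompose the measure.
\smallskip

Several ingredients are borrowed. The plan of bounding entropy
through the volume of Bowen balls, and of slicing these balls, is
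Ma\~n\'e's, as adapted to domination in \cite{ST}; volume lemmas go
back to Bowen and Ruelle \cite{BR}. Cone conditions for pairs of
points are classical in the Hadamard--Perron theory
\cite[\S6.2]{KH}. Losing a dimensional constant at each step, and
recovering it by taking a high power of the map, is the device of
\cite{Ru}. The Borel--Cantelli argument in Lemma \ref{Lem:entropy} is
standard in information theory; see \cite{AC}. Our contribution is
the projection argument of Lemmas \ref{Lem:step} and \ref{Lem:volume}
and the orbit-by-orbit proof that it allows.

\section{Results}

Throughout, $M$ is a compact Riemannian manifold without boundary,
$d=\dim M$, and $\nu$ is the Riemannian volume. For a linear map $A$
we write $m(A)=\min_{|v|=1}|Av|$. The product of the $k$ largest
singular values of $A$ is $\|\wedge^kA\|$.

\begin{Def}\label{Def:dom}
Let $f\in\Diff^1(M)$ and let $N\geq1$ be an integer. A $Df$-invariant
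splitting $E\oplus F$ of $TM$ over an orbit is \emph{$N$-dominated}
if every point $y$ of the orbit satisfies
$$\|Df^N|_{E(y)}\|\leq\tfrac12\,m(Df^N|_{F(y)}).$$
The condition is void when $E$ or $F$ is zero.
\end{Def}

Since $\|\cdot\|$ is submultiplicative and $m(\cdot)$ is
supermultiplicative, the condition passes from $N$ to every multiple
of $N$.

Let $\mu$ be an $f$-invariant probability, with Lyapunov exponents
$\lambda_1(x)\geq\cdots\geq\lambda_d(x)$. By Oseledec's theorem
\cite{Os}, $\mu$-almost every $x$ satisfies
\begin{equation}\label{Eq:os}
\lim_{n\to\infty}\frac1n\log\|\wedge^kD_xf^n\|
=\lambda_1(x)+\cdots+\lambda_k(x),\qquad 1\leq k\leq d.
\end{equation}

\begin{Thm}[Sun--Tian \cite{ST}]\label{Thm:main}
Let $f\in\Diff^1(M)$ and let $\mu\ll\nu$ be an $f$-invariant
probability. Suppose that the orbit of $\mu$-almost every $x$ carries
an $N(x)$-dominated splitting $E\oplus F$, for some $N(x)\geq1$. Then
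$$h_\mu(f)\geq\int\chi\,d\mu,\qquad\text{where}\quad
\chi(x)=\sum_{i=1}^{\dim F(x)}\lambda_i(x).$$
If moreover $F(x)$ is almost everywhere the sum of the Oseledec
spaces with positive exponents, or of those with non-negative
exponents, then
$$h_\mu(f)=\int\sum_{\lambda_i(x)\geq0}\lambda_i(x)\,d\mu.$$
\end{Thm}

{\bf Remark.} The second assertion follows from the first and from
Ruelle's inequality \cite{Ru}, which says that
$h_\mu(f)\leq\int\sum_{\lambda_i\geq0}\lambda_i\,d\mu$ for every
invariant probability of a $C^1$ map of $M$. So only the first needs
proof. The statement presupposes that $\chi$ is measurable. We use
nothing else about how $E$, $F$ and $N$ depend on $x$.
\bigskip

For completeness we also recall, in Section 4, how the main
application in \cite{ST} follows. For surfaces it is due to Tahzibi
\cite{Ta}. Write $\Diff^1_\nu(M)$ for the space of $C^1$
diffeomorphisms that preserve $\nu$.

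\begin{Thm}[Sun--Tian \cite{ST}]\label{Thm:generic}
Let $\mu=\nu/\nu(M)$. Every $f$ in some residual subset of
$\Diff^1_\nu(M)$ satisfies
$h_\mu(f)=\int\sum_{\lambda_i(x)\geq0}\lambda_i(x)\,d\mu$.
\end{Thm}

\section{Proof of Theorem \ref{Thm:main}}

Let $g\in\Diff^1(M)$; at the end $g$ will be a power of $f$. Consider
the Bowen balls
$$B_n(g,\delta,x)=\{y\in M:\ \dist(g^jx,g^jy)\leq\delta
\text{ for }0\leq j\leq n\}$$
and the lower rate of decay of their volume,
$$\underline h(g,\delta,x)=\liminf_{n\to\infty}
-\frac1n\log\nu(B_n(g,\delta,x)).$$
This is a non-negative measurable function of $x$. Ma\~n\'e's entropy
estimate concerns the upper rate. The lower rate is enough for us,
and for it the estimate is elementary.

\begin{Lem}\label{Lem:entropy}
If $\mu\ll\nu$ is a $g$-invariant probability and $\delta>0$, then
$$\int\underline h(g,\delta,x)\,d\mu\leq h_\mu(g).$$
\end{Lem}

{\bf Proof} Take a finite Borel partition $\mathcal P$ into sets of
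diameter at most $\delta$, and put
$\mathcal P_n=\bigvee_{j=0}^ng^{-j}\mathcal P$. The atom
$\mathcal P_n(x)$ containing $x$ lies in $B_n(g,\delta,x)$. The atoms
$A\in\mathcal P_n$ with $\mu(A)>n^2\nu(A)$ have total volume at most
$n^{-2}$. By the Borel--Cantelli lemma, $\nu$-almost every $x$, and
hence $\mu$-almost every $x$, satisfies
$$\mu(\mathcal P_n(x))\leq n^2\,\nu(B_n(g,\delta,x))
\quad\text{for all large }n.$$
Fatou's lemma now gives
$$\int\underline h(g,\delta,x)\,d\mu
\leq\liminf_{n\to\infty}\int-\frac1n\log\mu(\mathcal P_n(x))\,d\mu
=h_\mu(g,\mathcal P),$$
which is at most $h_\mu(g)$. \hfill$\Box$
\bigskip

We next choose the radius. Fix $K\geq1$ such that
$|w|/K\leq|Dg\,w|\leq K|w|$ for all $w\in TM$, and put $\gamma=4K^2$.
The maps $g_y=\exp_{g(y)}^{-1}\circ\,g\circ\exp_y$ are defined on
balls of a fixed radius about $0\in T_yM$. The derivative $D_pg_y$ is
continuous in $(y,p)$, and $D_0g_y=D_yg$. By compactness and the mean
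value inequality there is $\delta=\delta(g)>0$, smaller than the
injectivity radius, such that
\begin{equation}\label{Eq:lin}
|g_y(p)-g_y(q)-D_yg\,(p-q)|\leq\frac{|p-q|}{8\gamma K}
\end{equation}
for all $y\in M$ and all $p,q\in T_yM$ of norm at most $\delta$. No
splitting enters this choice. The next two lemmas use this $\delta$.

\begin{Lem}\label{Lem:step}
Let $E\oplus F$ be a $1$-dominated splitting for $g$ over the orbit
of $y$, with $F\neq0$.

$(i)$ If $u\in E(y)$ and $v\in F(y)$, then
$|u|,|v|\leq\gamma|u+v|$.

$(ii)$ Let $p,q\in T_yM$ have norm at most $\delta$. Decompose
$p-q=u+v$ and $g_y(p)-g_y(q)=u'+v'$ along $E\oplus F$. If
$|u|\leq|v|$, then
\begin{equation}\label{Eq:key}
|u'|\ \leq\ \tfrac34\,|D_yg\,v|\ \leq\ |v'|.
\end{equation}
\end{Lem}

{\bf Proof} Put $L=D_yg$ and $\sigma=m(L|_{F(y)})\geq1/K$.

$(i)$ With $w=u+v$, domination gives
$$\sigma|v|\leq|Lv|\leq|Lw|+|Lu|\leq K|w|+\tfrac\sigma2(|w|+|v|).$$
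So $|v|\leq(2K^2+1)|w|$ and $|u|\leq|w|+|v|\leq\gamma|w|$.

$(ii)$ We have $|p-q|\leq2|v|\leq2K|Lv|$. By (\ref{Eq:lin}), the
vector $(u'-Lu)+(v'-Lv)$ has norm at most $|Lv|/(4\gamma)$. By $(i)$
at the point $g(y)$, both $|u'-Lu|$ and $|v'-Lv|$ are at most
$\frac14|Lv|$. Domination gives $|Lu|\leq\frac12|Lv|$, and
(\ref{Eq:key}) follows. \hfill$\Box$
\bigskip

Write $\vol_k$ for Lebesgue measure in a $k$-dimensional Euclidean
space. A $\kappa$-Lipschitz map between subsets of such a space
multiplies $\vol_k$ by at most $\kappa^k$, because $\vol_k$ is the
$k$-dimensional Hausdorff measure.

\begin{Lem}\label{Lem:volume}
Let $E\oplus F$ be a $1$-dominated splitting for $g$ over the orbit
of $x$, with $k=\dim F\geq1$. Then there is $C>0$ such that
$$\nu(B_n(g,\delta,x))\leq
\frac{C\,(4/3)^{kn}}{\|\wedge^kD_xg^n\|}\qquad\text{for all }n\geq1.$$
\end{Lem}

{\bf Proof} Put $x_j=g^jx$ and $L_j=D_{x_j}g$, and let $\pi_j$ be the
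projection of $T_{x_j}M$ onto $F(x_j)$ along $E(x_j)$. Fix $n$ and
let $W=\exp_x^{-1}B_n(g,\delta,x)$. Given $a\in E(x)$, define
$$S_0=W\cap(a+F(x)),\qquad S_{j+1}=g_{x_j}(S_j),\qquad
V_j=\pi_jS_j.$$
For $0\leq j\leq n$ the set $S_j$ is compact and lies in the closed
$\delta$-ball of $T_{x_j}M$.

The difference $u+v$ of any two points of $S_0$ has $u=0$. By
induction, (\ref{Eq:key}) shows that the difference of any two points
of $S_j$ has $|u|\leq|v|$. So for $j<n$, (\ref{Eq:key}) applies to
all pairs in $S_j$. Its right half says that
$$\pi_{j+1}\,g_{x_j}(p)\ \longmapsto\ L_j\pi_jp\qquad(p\in S_j)$$
is a well-defined $\frac43$-Lipschitz map of $V_{j+1}$ onto $L_jV_j$.
Both sets lie in $F(x_{j+1})$, and therefore
$$|\det(L_j|_{F(x_j)})|\,\vol_k(V_j)=\vol_k(L_jV_j)
\leq(4/3)^k\vol_k(V_{j+1}).$$
By Lemma \ref{Lem:step}$(i)$, $V_n$ lies in a ball of radius
$\gamma\delta$. Chaining the $n$ inequalities, and writing
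$J_n=|\det(D_xg^n|_{F(x)})|$, we get
$$\vol_k(V_0)\leq(2\gamma\delta)^k(4/3)^{kn}/J_n.$$
The slice $S_0$ is the translate $a+V_0$, and it is empty unless
$|a|\leq\gamma\delta$. Integrate over $a\in E(x)$. By Fubini's
theorem, and since $\exp_x$ is Lipschitz on the $\delta$-ball,
$$\nu(B_n(g,\delta,x))\leq C'(4/3)^{kn}/J_n$$
with $C'$ independent of $n$.

It remains to compare $J_n$ with $\|\wedge^kD_xg^n\|$. Give $T_xM$
and $T_{x_n}M$ the norms $(|u|^2+|v|^2)^{1/2}$, which make $E$ and
$F$ orthogonal. Since $\|D_xg^n|_{E(x)}\|\leq m(D_xg^n|_{F(x)})$, the
$k$ largest singular values of $D_xg^n$ in these norms are those of
its restriction to $F(x)$, and their product is $J_n$. By Lemma
\ref{Lem:step}$(i)$, the ratio of each new norm to the Riemannian one
lies between $1/\sqrt2$ and $\sqrt2\,\gamma$. Hence
$\|\wedge^kD_xg^n\|\leq(2\gamma)^kJ_n$. \hfill$\Box$
\bigskip

{\bf Proof of Theorem \ref{Thm:main}} For $N\geq1$ put
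$$\varphi_N(x)=\frac1N\,\underline h\big(f^N,\delta(f^N),x\big)\geq0.$$
Lemma \ref{Lem:entropy} gives
$\int\varphi_N\,d\mu\leq h_\mu(f^N)/N=h_\mu(f)$.

Let $x$ satisfy (\ref{Eq:os}) and the domination hypothesis. If $N$
is a multiple of $N(x)$, the splitting is $1$-dominated for $f^N$.
Then Lemma \ref{Lem:volume} and (\ref{Eq:os}) yield
$$\varphi_N(x)\geq\chi(x)-\frac dN\log\frac43.$$
This also holds when $F(x)=0$, because then $\chi(x)=0$. Since $N(x)$
divides $\ell!$ for all large $\ell$, we have
$\liminf_{\ell\to\infty}\varphi_{\ell!}\geq\chi$ almost everywhere.
By Fatou's lemma,
$$\int\chi\,d\mu\leq\liminf_{\ell\to\infty}\int\varphi_{\ell!}\,d\mu
\leq h_\mu(f),$$
as required. \hfill$\Box$

\section{Proof of Theorem \ref{Thm:generic}}

As in \cite{ST}, the only further input is the following dichotomy.

\begin{Thm}[Bochi--Viana \cite{BV}]\label{Thm:BV}
For every $f$ in some residual set
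$\mathcal R\subset\Diff^1_\nu(M)$, one of the following holds at
$\nu$-almost every $x$. Either all Lyapunov exponents at $x$ vanish,
or the Oseledec splitting $E^1\oplus\cdots\oplus E^r$, ordered by
decreasing exponents, has $r\geq2$ and is dominated over the orbit of
$x$. The latter means that for each $1\leq j<r$ the splitting with
$F=E^1\oplus\cdots\oplus E^j$ and $E=E^{j+1}\oplus\cdots\oplus E^r$
is $N$-dominated for some $N$.
\end{Thm}

{\bf Proof of Theorem \ref{Thm:generic}} Let $f\in\mathcal R$. Where
all exponents vanish, take $F=0$. At almost every other point there
are exponents of both signs, because their sum is zero. There let $F$
be the sum of the Oseledec spaces with positive exponents, and $E$
the sum of the others. This splitting is dominated by Theorem
\ref{Thm:BV}, so the second assertion of Theorem \ref{Thm:main}
applies. \hfill$\Box$

\begin{thebibliography}{99}
\itemsep -2pt

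\bibitem{AC} P. Algoet, T. Cover, {\it A sandwich proof of the
Shannon--McMillan--Breiman theorem}, Ann. Probab., 16, 1988, 899--909.

\bibitem{BLT} X. Bai, W. Lin, X. Tian, {\it Pesin's entropy formula
on attractors with continuous invariant splittings},
arXiv:2610.32820.

\bibitem{BV} J. Bochi, M. Viana, {\it The Lyapunov exponents of
generic volume-preserving and symplectic maps}, Ann. of Math., 161,
2005, 1423--1485.

\bibitem{BR} R. Bowen, D. Ruelle, {\it The ergodic theory of Axiom A
flows}, Invent. Math., 29, 1975, 181--202.

\bibitem{BCJ} E. Bru\'e, M. Colombo, C. J. P. Johansson, {\it Pesin's
entropy formula for non-smooth maps and flows}, arXiv:2612.11268.

\bibitem{CCE} E. Catsigeras, M. Cerminara, H. Enrich, {\it The Pesin
entropy formula for $C^1$ diffeomorphisms with dominated splitting},
Ergod. Th. and Dynam. Sys., 35, 2015, 737--761; arXiv:1209.5784.

\bibitem{CYZ} S. Crovisier, D. Yang, J. Zhang, {\it Empirical
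measures of partially hyperbolic attractors}, Comm. Math. Phys., 375,
2020, 725--764; arXiv:1811.12472.

\bibitem{GTY} S. Gan, Y. Tong, J. Yang, {\it Ledrappier--Young entropy
formula for $C^1$ diffeomorphisms with dominated splitting, Part 1:
Unstable entropy formula and invariance principle}, arXiv:2509.16981.

\bibitem{KH} A. Katok, B. Hasselblatt, {\it Introduction to the modern
theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{Ma} R. Ma\~n\'e, {\it A proof of Pesin's formula}, Ergod. Th.
and Dynam. Sys., 1, 1981, 95--102.

\bibitem{Os} V. I. Oseledec, {\it A multiplicative ergodic theorem.
Lyapunov characteristic numbers for dynamical systems}, Trans. Moscow
Math. Soc., 19, 1968, 197--231.

\bibitem{Pe} Ya. Pesin, {\it Characteristic Lyapunov exponents and
smooth ergodic theory}, Russian Math. Surveys, 32, 1977, 55--114.

\bibitem{Ru} D. Ruelle, {\it An inequality for the entropy of
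differentiable maps}, Bol. Soc. Bras. Mat., 9, 1978, 83--87.

\bibitem{ST} W. Sun, X. Tian, {\it Dominated splitting and Pesin's
entropy formula}, Discrete Contin. Dyn. Syst., 32, 2012, 1421--1434;
arXiv:1004.3441.

\bibitem{Ta} A. Tahzibi, {\it $C^1$-generic Pesin's entropy formula},
C. R. Acad. Sci. Paris, Ser. I, 335, 2002, 1057--1062.

\bibitem{WWZ} X. Wang, L. Wang, Y. Zhu, {\it Formula of entropy along
unstable foliations for $C^1$ diffeomorphisms with dominated
splitting}, arXiv:1711.02851.

\end{thebibliography}

\end{document}
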